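\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Card}{\mathrm{Card}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\PC}{\vdash_{\mathtt{PC}}}
\newcommand{\SOS}{\vdash_{\mathtt{SOS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vt}{\mathbf{t}}

\title{Refuting Odd Factors in Spectral Expanders\\ is Almost Maximally Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
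We study how hard it is for Polynomial Calculus (PC) and Sum of Squares (SoS) to prove that an $(n,d,\lambda)$-graph has no $t$-regular spanning subgraph when $n$ and $t$ are odd.
Biswas and Nenadov, extending work of Austrin and Risse, proved a degree lower bound of $\Omega(n/\log n)$ when $\lambda/d$ is a sufficiently small constant.
For large $d$ we prove the bound $\Omega(\tau n\log(d/\lambda)/\log n)$, where $\tau=\min\{t,d-t\}$, assuming only that $\lambda/d$ is bounded away from $1$.
For SoS this is always within a logarithmic factor of the truth, and it is tight when $d/\lambda\ge n^{\Omega(1)}$.
Once $\tau$ exceeds a constant, we also remove the logarithm, even for graphs of constant degree, for all SoS refutations whose coefficients have total magnitude below $e^{c\tau n}$.
\end{abstract}

\section{Introduction}

Proof complexity, which goes back to Cook and Reckhow \cite{CR}, asks how large a certificate of unsatisfiability must be once the rules of reasoning are fixed.
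Lower bounds for all proof systems at once would separate $\mathsf{NP}$ from $\mathsf{coNP}$, so one studies particular systems, preferably ones that capture a family of algorithms.
This paper is about two of them. \emph{Polynomial Calculus} (PC) models Gr\"obner basis computations, and \emph{Sum of Squares} (SoS) models a hierarchy of semidefinite programs.
Both certify that a set $\cQ$ of polynomial equations has no Boolean solution.
We write $\Deg(\cQ\PC\bot)$ and $\Deg(\cQ\SOS\bot)$ for the least degree of such a certificate.

A basic weakness of both systems is counting modulo two \cite{BGIP,Gri}.
We measure this weakness on the handshake lemma.
For a graph $G=(V,E)$ and an integer $t$, the system $\Card(G,\vt)$ has one variable for each edge and the axioms
\[
  x_e^2-x_e=0\quad(e\in E),\qquad\qquad q_v:=\sum_{e\ni v}x_e-t=0\quad(v\in V).
\]
It asserts that $G$ has a $t$-regular spanning subgraph, or \emph{$t$-factor}, which is false if $t$ and $n=|V|$ are both odd.
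The case $t=1$ is the perfect matching formula $\PM(G)$.
If $G$ is $d$-regular, the case $t=d/2$ is the even colouring formula, whose complexity on expanders was asked about by Buss and Nordstr\"om \cite[Open Problem 7.7]{BN}.

Austrin and Risse \cite{AR} proved that $\Card(G,\vt)$ requires degree $\Omega(n/\log n)$ for random regular graphs of large constant degree.
Biswas and Nenadov \cite{BiN} obtained the same bound for every $(n,d,\lambda)$-graph (see Section~\ref{sec:graphs}) with $d$ large and $\lambda/d$ below a small absolute constant, and asked whether it is tight.
To our knowledge these are the best bounds known.
They do not grow with $t$ or with the quality of the expander.
Our main theorem grows with both, and allows an arbitrarily small constant spectral gap.

\begin{theorem}[Hardness For Every Spectral Gap]\label{thm:main}
For every $\eps\in(0,1)$ there exist $c,d_0>0$ with the following property.
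Let $G$ be an $(n,d,\lambda)$-graph with $n$ odd, $d\ge d_0$ and $\lambda\le(1-\eps)d$.
Let $1\le t\le d$ be odd and put $\tau=\min\{t,d-t\}$.
Then every refutation of $\Card(G,\vt)$ in SoS, or in PC over a field of characteristic other than $2$, has degree at least
\[
  D=c\,\tau n\,\frac{\log(d/\lambda)}{\log n}
\]
and size at least $e^{D}$.
\end{theorem}

Degree $2\tau n$ always suffices in SoS and in PC of characteristic zero (Lemma~\ref{lem:upper}).
So Theorem~\ref{thm:main} determines the degree in these systems up to a factor $O(\log n)$, where the gap was previously $\tau\log n$.
For strong expanders it leaves no gap.

\begin{corollary}[Tight Bound]\label{cor:tight}
Fix $\delta>0$. If $G$ is an $(n,d,\lambda)$-graph with $\lambda\le dn^{-\delta}$, and $n$ and $1\le t\le d$ are odd, then the degree needed to refute $\Card(G,\vt)$ is $\Theta(\tau n)$, both in SoS and in PC of characteristic zero.
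\end{corollary}

This covers complete graphs, Paley graphs and, with high probability, random $d$-regular graphs with $n^{\Omega(1)}\le d\le n/2$ \cite{TY}.
On these graphs perfect matching needs degree $\Theta(n)$, and even colouring (with $d/2$ odd) needs degree $\Theta(dn)$, which is linear in the number of variables.

For sparse graphs of large girth, the embedding method has to lose a logarithm (see Section~\ref{sec:end}).
Our second theorem avoids this loss by a different method, at the price of a restriction on the coefficients.

\begin{theorem}[Hardness Without The Logarithm]\label{thm:nolog}
For every $\eps\in(0,1)$ there exist $c,\tau_0>0$ with the following property.
Let $G$, $t$ and $\tau$ be as in Theorem~\ref{thm:main}, and suppose that $\tau\ge\tau_0$.
Then in every SoS refutation of $\Card(G,\vt)$ of degree at most $c\tau n$, the multiplier of some axiom $q_v$ has absolute value at least $e^{c\tau n}$ at some Boolean point.
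In particular, the absolute values of its coefficients sum to at least $e^{c\tau n}$.
\end{theorem}

For example, even colouring on an expander of large constant degree needs either linear degree or exponentially large multipliers.
We do not prove the unconditional bound $\Omega(\tau n)$ for all expanders.
In particular, for perfect matchings in graphs of constant degree our degree bound is still of order $n/\log n$.

\paragraph{Proof overview.}
Theorem~\ref{thm:main} uses the plan of \cite{AR,BiN}: draw a hard perfect matching instance $H$ inside $G$ with paths of odd length, and fix all remaining variables.
We change it in three ways.
First, the earlier proofs use disjoint paths and spend $t-1$ units of degree at every vertex on a fixed regular subgraph.
We let $\Omega(\tau)$ paths share a vertex, while keeping their length $O(\log n/\log(d/\lambda))$.
The routing stays simple because we allow a few edges of $H$ to fail.
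Second, if the spectral gap is small, we route in an auxiliary graph whose edges are short random walks in $G$.
Third, the remaining variables must now form a subgraph with non-constant degrees.
We first find a fractional one, and use it to verify Tutte's condition.

Theorem~\ref{thm:nolog} embeds no hard instance.
The number of subgraphs with given degrees is a Fourier sum with two dominant regions, and for an odd degree sum their contributions cancel.
We keep only one region, and show that the resulting functional is a pseudo-expectation up to an exponentially small error.

Section~\ref{sec:prelims} collects background.
Section~\ref{sec:embed} contains the embedding, and Section~\ref{sec:factor} shows how to fix the remaining variables.
Sections~\ref{sec:main} and~\ref{sec:nolog} prove the two theorems, and Section~\ref{sec:end} discusses related work and what remains open.

\section{Preliminaries}\label{sec:prelims}

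\subsection{Proof Complexity Preliminaries}

Every variable $x$ has a twin $\bar x$, and every system includes the Boolean axioms $x^2-x$, $\bar x^2-\bar x$ and $1-x-\bar x$.
We identify an equation $p=0$ with the polynomial $p$.

\begin{definition}[Refutations]
An \emph{SoS refutation} of $\cQ$ is an identity $\sum_{p\in\cQ}g_pp+\sum_js_j^2=-1$ between real polynomials.
We call $g_p$ the \emph{multiplier} of $p$.
The degree of the refutation is the largest degree of a summand.
A \emph{PC refutation} is a sequence of polynomials ending in $1$, each of which is an axiom, a linear combination of two earlier ones, or an earlier one times a variable.
Its degree is the largest degree in the sequence.
In both systems the \emph{size} is the number of monomials that occur.
\end{definition}

Substituting polynomials of degree at most $k$ for the variables turns a refutation of degree $D$ into a refutation of the substituted axioms of degree at most $kD$.
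A substitution of constants and literals is an \emph{affine restriction}. It does not increase the size.

\begin{lemma}[Size And Degree \cite{IPS,ABRW,AH}]\label{lem:size}
If a system of equations of degree at most $2$ in $k$ Boolean variables requires degree $D\ge6$ in PC or in SoS, then it requires size $\exp(\Omega((D-6)^2/k))$ in that system.
\end{lemma}

A $d$-regular graph of odd order has $d$ even.
Exchanging $x_e$ with $\bar x_e$ turns the axioms for $t$ into those for $d-t$, up to sign and the Boolean axioms.
None of our arguments is affected by this exchange, so \emph{from now on we assume that $t=\tau\le d/2$}.

\begin{lemma}[Upper Bound]\label{lem:upper}
If $G$ is $d$-regular and $n,t$ are odd, then $\Card(G,\vt)$ has a refutation of degree at most $2tn$ in SoS and in PC of characteristic zero.
\end{lemma}
\begin{proof}
Let $k=(tn+1)/2$, and write $p\equiv p'$ if $p-p'$ is a sum of multiples of axioms, each of degree at most $k+d\le 2tn$.
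A polynomial of degree at most $k+d$ that vanishes at all Boolean points is $\equiv0$.
Any set $S$ of $k$ edges has more than $t$ edges at some vertex $v$.
So, with $x_S=\prod_{e\in S}x_e$, the polynomial $x_S\prod_{j=1}^{d-t}(q_v-j)$ vanishes at all Boolean points, which gives $x_S\equiv0$.
Since $\sum_ex_e-tn/2=\frac12\sum_vq_v$, we get
\[
  \binom{tn/2}{k}\equiv\binom{\sum_ex_e}{k}\equiv\sum_{|S|=k}x_S\equiv0 .
\]
The left side is a non-zero constant, because $tn/2$ is not an integer.
\end{proof}

Our source of hardness is the Tseitin formula.
Let $X$ be a graph on $N$ vertices with a Boolean variable $y_e$ for each edge, and write $\partial S$ for the set of edges leaving $S\subseteq V(X)$.
The \emph{parity constraint} at $u$ says that $\sum_{e\ni u}y_e$ is odd.
Call a vertex set \emph{small} if it has fewer than $N/4$ elements.
Call a polynomial \emph{local} if, for some small set $U$, it vanishes at every Boolean point that satisfies the parity constraints on $U$.
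The next lemma is the argument of Buss, Grigoriev, Impagliazzo and Pitassi \cite{BGIP} and of Grigoriev \cite{Gri} (see also \cite{Sch}).
We prove it in the form we need.

\begin{lemma}[Tseitin Lower Bound]\label{lem:tseitin}
Let $w$ be an integer. Suppose that $X$ is connected and that $|\partial S|>2w$ whenever $N/4\le|S|\le3N/4$.
Then no system of local polynomials has a refutation of degree at most $w$ in SoS, or in PC of characteristic other than $2$.
\end{lemma}
\begin{proof}
Replace $\bar y_e$ by $1-y_e$, put $z_e=1-2y_e$ and $z_F=\prod_{e\in F}z_e$, and reduce modulo $z_e^2=1$.
The parity constraint at $u$ becomes $z_{\partial\{u\}}=-1$.

For edge sets of size at most $w$, write $F\sim F'$ if $F\triangle F'=\partial S$ for some $S$.
By the hypotheses there is then exactly one small such $S$, and we set $\sigma(F,F')=(-1)^{|S|}$.
The symmetric difference of two small sets is not the complement of a small set.
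Hence $\sigma(F,F')\sigma(F',F'')=\sigma(F,F'')$ whenever $F\sim F'\sim F''$.
Choose a member $F^*$ of minimum size in each class, and define a linear map on polynomials of degree at most $w$ by $\cR(z_F)=\sigma(F,F^*)z_{F^*}$.
Note that $\cR(1)=1$.

We claim that $\cR(p)=0$ for every local $p$ of degree at most $w$.
Let $U$ be the corresponding small set.
The cuts $\partial\{u\}$, $u\in U$, are independent over $\mathbb F_2$.
So the points satisfying the constraints on $U$ form a non-empty coset $Z$ of a subgroup of $\{\pm1\}^{E(X)}$.
If $p$ contains distinct monomials $z_F,z_{F'}$ with $F\triangle F'=\partial S$ and $S\subseteq U$, replace $z_F$ by $(-1)^{|S|}z_{F'}$.
This changes neither $\cR(p)$ nor the values on $Z$.
When no such pair is left, the remaining monomials give distinct characters of the subgroup, so they are linearly independent on $Z$.
Their coefficients therefore vanish, which proves the claim.

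If $\deg p<w$, then $\cR(z_ep)=\cR(z_e\cR(p))$, as one checks on monomials.
So $\cR$ annihilates every line of a PC derivation of degree at most $w$, and $1$ is not such a line.

For SoS, let $\tilde\E[p]$ be the constant term of $\cR(p)$.
For $|F|,|F'|\le w/2$, the value $\tilde\E[z_Fz_{F'}]$ is $\sigma(F,F^*)\sigma(F',F^*)$ if $F\sim F'$, and $0$ otherwise.
Thus $\tilde\E[s^2]$ is the sum of the squared coefficients of $\cR(s)$.
Multiples of local polynomials are local, so applying $\tilde\E$ to a refutation would give $-1\ge0$.
\end{proof}

\subsection{Graph Theory Preliminaries}\label{sec:graphs}

Graphs are simple unless we call them multigraphs, and logarithms are natural.
We write $\Gamma(v)$ for the neighbourhood of $v$ in $G$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$.

\begin{definition}[$(n,d,\lambda)$-graphs]
An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency matrix $A_G$ has all eigenvalues except the largest in $[-\lambda,\lambda]$.
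\end{definition}

Equivalently, $\|A_G-\frac dnJ\|\le\lambda$, where $J$ is the all-ones matrix.
We always have $\lambda\ge1$ if $d\ge1$.
The following consequences are standard (see \cite{AC} for the first).

\begin{lemma}[Expander Mixing]\label{lem:mixing}
In an $(n,d,\lambda)$-graph the following hold.
\begin{enumerate}
\item $e(S,T)\ge\frac dn|S||T|-\lambda\sqrt{|S||T|}$ for disjoint $S,T$.
\item $e(S,V\setminus S)\ge(d-\lambda)|S|/2$ if $|S|\le n/2$.
\item If $u_0,\dots,u_r$ is a random walk with a uniform starting vertex, and $p,p'\colon V\to[0,1]$ have averages $\bar p,\bar p'$, then $\E[p(u_0)p'(u_r)]\ge\bar p\bar p'-(\lambda/d)^r$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Tutte's Factor Theorem \cite{Tut}]\label{lem:tutte}
Let $G'$ be a graph, let $f\colon V(G')\to\mathbb Z_{\ge0}$, and write $f(S)=\sum_{v\in S}f(v)$.
For disjoint vertex sets $S,T$, let $o(S,T)$ be the number of components $K$ of $G'-S-T$ for which $f(K)+e(K,T)$ is odd, and put
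\[
  \Delta(S,T)=f(S)-f(T)+\sum_{v\in T}\deg_{G'-S}(v)-o(S,T).
\]
Then $\Delta(S,T)\equiv f(V(G'))\pmod 2$.
Moreover, $G'$ has a spanning subgraph with degrees $f$ if and only if $\Delta(S,T)\ge0$ for all $S,T$.
\end{lemma}

\begin{lemma}[Cubic Expanders \cite{Bol}]\label{lem:cubic}
There is $h_0\in(0,1)$ such that for every large even $N$, some cubic graph on $N$ vertices has $|\partial S|\ge h_0|S|$ for all $|S|\le N/2$.
\end{lemma}

\begin{lemma}[Depth-First Search \cite{BKS}]\label{lem:dfs}
The vertex set of any multigraph can be split into a path (possibly empty) and two sets of equal size with no edge between them.
\end{lemma}

To see this, stop a depth-first search when the numbers of finished and of unvisited vertices are equal.

\subsection{Probabilistic Tools}

We use Chernoff's bounds in the following form \cite[Theorem 1.1]{DP}.
If $Z$ is a sum of independent $[0,1]$-valued random variables, then $\Pr[Z<\E Z/2]\le e^{-\E Z/8}$, and $\Pr[Z\ge x]\le2^{-x}$ for $x\ge6\,\E Z$.
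The next lemma follows from the Lov\'asz Local Lemma; see \cite[Lemma 4.3]{AR} or \cite[Section 2.3]{BiN}.

\begin{lemma}[Evenly Spread Sets]\label{lem:spread}
For every $\beta\in(0,1/2)$ and all sufficiently large $d$, every $d$-regular graph on $n$ vertices has a vertex set $B$ with $\beta d/2\le|\Gamma(v)\cap B|\le2\beta d$ for all $v$.
By double counting, $\beta n/2\le|B|\le2\beta n$.
\end{lemma}

For a graph $(V,E)$ on $n$ vertices and $a\in\mathbb C^E$, let $\|a\|_\square$ be the maximum of $|\sum_{uv\in E}a_{uv}z_uz_v|$ over all $z\in\mathbb C^V$ with $|z_v|\le1$.

\begin{lemma}[Uniform Concentration]\label{lem:box}
For every $\eta\in(0,1)$ there is $C$ with the following property.
If the $a_e$ are independent, $\E a_e=0$, $|a_e|\le2$, and $W\ge\max\{Cn,\sum_e\E|a_e|^2\}$, then $\Pr[\|a\|_\square>\eta W]\le e^{-\eta^2W/200}$.
\end{lemma}
\begin{proof}
Orient the edges, and split each of $a_{uv},z_u,z_v$ into real and imaginary parts.
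This gives eight real bilinear forms, each of which is maximised at sign vectors.
So $\|a\|_\square$ is at most $8$ times the largest of the $2\cdot4^n$ sums $\sum a'_{uv}\sigma_u\sigma'_v$, where $a'\in\{\operatorname{Re}a,\operatorname{Im}a\}$ and $\sigma,\sigma'\in\{\pm1\}^V$.
By Bernstein's inequality \cite{DP}, each sum exceeds $x=\eta W/8$ with probability at most $\exp(-x^2/(2W+4x/3))\le e^{-\eta^2W/140}$.
A union bound finishes the proof.
\end{proof}

\paragraph{Standing assumptions.}
In Sections~\ref{sec:embed} to~\ref{sec:nolog} we fix $\eps\in(0,1)$.
The graph $G=(V,E)$ is an $(n,d,\lambda)$-graph with $n$ odd and $\lambda\le(1-\eps)d$, and $t\le d/2$ is odd.
We put
\[
  \gamma=\frac{\eps}{100},\qquad L=\frac{\log n}{\log(d/\lambda)},\qquad\text{so that}\qquad 1\le L\le\frac{\log n}{\eps}.
\]
All constants may depend on $\eps$.
We take $d$, and hence $n$, sufficiently large in terms of all constants.

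\section{Embedding with shared vertices}\label{sec:embed}

We relax the notion of a subdivision so that vertices, but not edges, may be reused.
A \emph{trail} is a walk without repeated edges.

\begin{definition}[Odd Immersions And Loads]\label{def:immersion}
An \emph{odd immersion} of a multigraph $H$ in a multigraph $Y$ consists of a map $\Psi\colon V(H)\to V(Y)$, not necessarily injective, and pairwise edge-disjoint trails of odd length, one from $\Psi(a)$ to $\Psi(a')$ for each edge $aa'$ of $H$.
The \emph{load} $\ell(v)$ is $|\Psi^{-1}(v)|$ plus the number of times $v$ occurs as an inner vertex of these trails.

A function $\ell\colon V(G)\to\mathbb Z_{\ge0}$ is \emph{light} if for every $v$
\begin{equation}\label{eq:light}
  \ell(v)\le\max\{1,\gamma t\}\qquad\text{and}\qquad\sum_{u\in\Gamma(v)}\ell(u)\le\gamma td .
\end{equation}
An odd immersion in $G$ is light if its load is.
\end{definition}

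An odd trail has an even number of inner vertices, so the total load has the parity of $|V(H)|$.

In the next theorem we give each vertex of $H$ many possible points of attachment, so that few edges of $H$ can be cut off.
The way in which Step 3 narrows a set down to one well-connected vertex is borrowed from Montgomery \cite{Mon}.

\begin{theorem}[Embedding Theorem]\label{thm:embed}
Let $\kappa,m,b$ be positive integers with $m\le b/400$, and put $R=\lceil2\log b/\log(b/m)\rceil$.
Let $Y$ be a loopless multigraph on $b$ vertices such that
\begin{equation}\label{eq:joined}
  e_Y(A,T)>2\kappa m\qquad\text{for all disjoint $A,T$ with $|A|=m$ and $|T|\ge b/100$.}
\end{equation}
Let $H$ be a graph with maximum degree at most $3$ and at most $\kappa\lfloor b/(200R)\rfloor$ vertices.
Then, after deleting at most $2\kappa m/R$ of its edges, $H$ has an odd immersion in $Y$ with all loads at most $\kappa$.
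\end{theorem}

\begin{proof}
Split $V(Y)$ into sets $B_0,B_1,B_2$ of size at least $b/4$.
By \eqref{eq:joined}, sets $A,T$ as there are still joined by an edge after we delete any subgraph of maximum degree at most $2\kappa$.

\emph{Step 1: ports.}
Apply Lemma~\ref{lem:dfs} to $Y[B_0]$ a total of $\kappa$ times, each time deleting the edges of the path found.
The two leftover sets always have size less than $b/100$.
So we obtain $\kappa$ edge-disjoint paths with at least $b/5$ vertices each.
From each of them cut $\lfloor b/(200R)\rfloor$ disjoint subpaths with $6R$ vertices, and give every $h\in V(H)$ its own subpath $Q_h$.
Number the vertices of $Q_h$ in order.
The even-numbered vertices in its first, middle and last third form three \emph{ports} of size $R$.
Assign distinct ports to the edges at $h$.
Every vertex of $B_0$ lies in at most $\kappa$ subpaths, and hence in at most $\kappa$ ports.

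\emph{Step 2: connectors.}
Orient the edges of $H$.
A \emph{connector} for an edge is a trail from its port at the tail to its port at the head, with at most $4R$ inner vertices.
We require these to be distinct and to alternate between $B_1$ and $B_2$, starting in $B_1$ and ending in $B_2$.
Thus connectors have odd length.
Take a maximal family of edge-disjoint connectors, for distinct edges of $H$, that uses each vertex of $B_1\cup B_2$ at most $\kappa$ times.

The family has at most $\frac32|V(H)|\cdot4R\le0.03\kappa b$ inner vertices, counted with multiplicity.
So for $i=1,2$, the set $C_i$ of vertices of $B_i$ used fewer than $\kappa$ times has size at least $b/5$.
Let $Y'$ be $Y$ without the edges of the connectors.
Each vertex has lost at most $2\kappa$ edges, so in $Y'$
\begin{equation}\label{eq:cover}
  \text{the neighbourhood of any $m$ vertices outside $C_i$ misses fewer than $b/100$ vertices of $C_i$.}
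\end{equation}

\emph{Step 3: few edges have no connector.}
For $A\subseteq B_0$, let $W^i_j(A)$ be the set of endpoints of walks of length $j$ in $Y'$ that start in $A$, step into $C_i$, and then alternate between $C_1$ and $C_2$.
Call $a\in B_0$ \emph{$i$-good} if $|W^i_R(\{a\})|\ge m$.
We claim that every $A\subseteq B_0$ of size $m$ contains an $i$-good vertex.

Let $k=\lfloor b/(10m)\rfloor$. Then $k\ge\sqrt{b/m}$, so $k^R\ge m$.
We find sets $A=A_0\supseteq A_1\supseteq\cdots$ with $|A_j|\le\lceil m/k^j\rceil$ and $|W^i_j(A_j)|\ge m$.
Given $A_j$, property \eqref{eq:cover} yields $|W^i_{j+1}(A_j)|\ge b/10\ge km$.
Split $A_j$ into at most $k$ parts of size at most $\lceil|A_j|/k\rceil$. By averaging, one of them can serve as $A_{j+1}$.
The set $A_R$ is a single vertex, which proves the claim.

So fewer than $m$ vertices of $B_0$ fail to be $i$-good, and at most $\kappa m/R$ ports contain no $i$-good vertex.
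Suppose that more than $2\kappa m/R$ edges of $H$ have no connector.
Then one of them has a $1$-good vertex $a$ in its tail port and a $2$-good vertex $a'$ in its head port.
The sets $W^1_{R+1}(\{a\})$ and $W^2_{R+2}(\{a'\})$ lie in the same $C_i$, and by \eqref{eq:cover} they intersect.
Hence the bipartite graph $Y'[C_1,C_2]$ has a walk of length $2R+1$ from a neighbour of $a$ in $C_1$ to a neighbour of $a'$ in $C_2$.
This walk contains a path with the same ends.
The path gives a new connector, contradicting maximality.

\emph{Step 4: the immersion.}
Delete the edges of $H$ that have no connector.
Let $\Psi(h)$ be the vertex at which a connector is attached to the middle port of $Q_h$, or any vertex of that port if there is none.
Prolong the connectors attached to the other two ports along $Q_h$ to $\Psi(h)$.
The added segments have even length, and the two segments in $Q_h$ meet only at $\Psi(h)$.
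So we get edge-disjoint odd trails, and each $Q_h$ adds at most $1$ to the load of any vertex.
All loads are therefore at most $\kappa$.
\end{proof}

If $\lambda$ is close to $d$, two large sets in $G$ need not be joined by any edge, so \eqref{eq:joined} can fail.
In that case we apply Theorem~\ref{thm:embed} to an auxiliary multigraph.

\begin{lemma}[Gap Amplification]\label{lem:amplify}
For every constant $\mu\in(0,1)$ there is a constant $\alpha>0$ such that the following holds.
Some loopless multigraph $Y$ on $b$ vertices, with $\alpha tn\le b\le tn$, has a light odd immersion in $G$ and satisfies $e_Y(A,A')\ge5b$ for all disjoint $A,A'$ of size at least $\mu b$.
\end{lemma}

\begin{proof}
Fix an odd $r$ with $(1-\eps)^r\le\mu^2/32$, let $K=\lceil1000/\mu^2\rceil$, and let $\beta\le\gamma/4$ be sufficiently small in terms of $r,K,\gamma$.
Put $k=\max\{1,\lfloor\beta t\rfloor\}$ and $\kappa=\max\{1,\lfloor\gamma t\rfloor\}$, so that $\beta t/2\le k\le\kappa\le t$.
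Take $B$ from Lemma~\ref{lem:spread}.
The vertices of $Y$, which we call \emph{nodes}, are $k$ copies of each vertex of $B$, and $\Psi$ sends each copy to its original.
Thus $\beta kn/2\le b\le2\beta kn$, and we can take $\alpha=\beta^2/4$.

A \emph{sample} consists of a random walk $u_0,\dots,u_r$ in $G$ with a uniform starting vertex, a uniformly random node whose original is adjacent to $u_0$, and an independent such node for $u_r$.
It gives a walk of odd length $r+2$ between the two originals, with inner vertices $u_0,\dots,u_r$.
Draw $Kb$ independent samples.

For a set $A$ of at least $\mu b$ nodes, let $p_A(u)$ be the probability that the node chosen at $u$ lies in $A$.
Each node can be chosen at $d$ vertices, and each vertex chooses among at most $2\beta dk$ nodes.
So the average of $p_A$ is at least $|A|/(2\beta kn)\ge\mu/4$.
By Lemma~\ref{lem:mixing}(3), a sample leads from $A$ to another such set $A'$ with probability at least $\mu^2/32$.
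The expected number of these samples is at least $31b$.
By Chernoff's bound, with probability at least $1-4^be^{-31b/8}>1/2$ there are at least $15b$ of them for every pair $A,A'$.

Now discard every sample for which one of the following holds.
We bound the probability of each event for a fixed sample.
In the last three cases we condition on that sample and use the randomness of the others.
\begin{enumerate}
\item Two of its inner vertices coincide, or one lies in $B$.
This has probability at most $(r+1)^2/d+2(r+1)\beta$.
\item It shares an edge with another sample.
A sample uses a given edge with probability at most $\frac{2r}{dn}+\frac{8}{\beta dn}\le\frac{10r}{\beta dn}$.
So this event has probability at most $20Kr(r+2)k/d$, and $k/d\le\max\{1/d,\beta\}$.
\item One of its inner vertices is an inner vertex of at least $\kappa$ other samples.
A given vertex is visited at most $2K(r+1)\beta k$ times in expectation.
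By Markov's inequality, this event has probability at most $2K(r+1)^2\beta$.
\item One of its inner vertices lies in a neighbourhood $\Gamma(v)$ that contains more than $\gamma td/2$ inner vertices of samples, counted with multiplicity.
There are at most $(r+1)d$ candidates for $v$.
The other samples would have to contribute at least $\gamma td/4$.
Each contributes at most $r+1$, and their expected total is at most $2K(r+1)\beta kd\le\gamma td/24$.
By Chernoff's bound, this event has probability at most $(r+1)d\,2^{-\gamma d/(4r+4)}$.
\end{enumerate}
For small $\beta$ and large $d$, these probabilities sum to at most $1/K$.
So with probability at least $9/10$ we discard at most $10b$ samples.

Fix an outcome with both properties.
Let the edges of $Y$ be the surviving samples whose two nodes are distinct.
Then $e_Y(A,A')\ge5b$, and by 1 and 2 the samples are edge-disjoint odd trails.
The load is $k$ on $B$, and by 1 and 3 it is at most $\kappa$ elsewhere.
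By 4, the load of a neighbourhood is at most $2\beta dk+\gamma td/2\le\gamma td$.
\end{proof}

\begin{corollary}\label{cor:embed}
For every constant $\mu\in(0,1)$ there is an integer $N_0=\Omega(tn/L)$ with the following property.
Every graph with maximum degree at most $3$ and at most $N_0$ vertices has, after deleting at most $\mu N_0$ edges, a light odd immersion in $G$.
\end{corollary}

\begin{proof}
Let $\nu=\mu/800$ and $\xi=\min\{(\gamma/8)^2,\gamma\nu/8\}$.
We will apply Theorem~\ref{thm:embed} with $m\le\nu b$ and $\kappa b/R=\Omega(tn/L)$, and take $N_0=\kappa\lfloor b/(200R)\rfloor$.
As $b$ is large, $N_0\ge\kappa b/(400R)$, so the number of deleted edges is at most $2\kappa m/R\le\mu N_0$.

\emph{Case 1: $\lambda\le\xi d$.}
Take $B$ from Lemma~\ref{lem:spread} with $\beta=\gamma/2$, and let $Y=G[B]$, so that $b\ge\gamma n/4$.
Put $\kappa=\max\{1,\lfloor\gamma t/1000\rfloor\}=\Omega(t)$ and $m=\lceil\lambda n/d\rceil\le2\lambda n/d$.
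Then
\[
  \frac bm\ge\frac{\gamma d}{8\lambda}\ge\max\Big\{\frac1\nu,\sqrt{d/\lambda}\Big\},
\]
and so $R\le5L$.
If $|A|=m$ and $|T|\ge b/100\ge4m$, then $\sqrt{m|T|}\ge2\lambda n/d$, and Lemma~\ref{lem:mixing}(1) gives
\[
  e(A,T)\ge\frac{dm|T|}{2n}\ge\frac{\gamma dm}{800}>2\kappa m .
\]
Thus \eqref{eq:joined} holds.
The resulting load is at most $\kappa$ and is supported on $B$.
As $|\Gamma(v)\cap B|\le\gamma d$ for all $v$, it is light.

\emph{Case 2: $\lambda>\xi d$.}
Take $Y$ from Lemma~\ref{lem:amplify} with parameter $\nu/2$, and put $\kappa=1$ and $m=\lceil\nu b/2\rceil$.
Then \eqref{eq:joined} holds, and since $b\le n^2$ we have $R\le\log n\le L\log(1/\xi)$.
Theorem~\ref{thm:embed} gives an odd immersion in $Y$ with loads at most $1$.
Replace each edge of $Y$ in it by the corresponding trail in $G$.
Concatenating an odd number of edge-disjoint odd trails gives an odd trail, so this is an odd immersion in $G$.
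Its load is pointwise at most that of the immersion of $Y$, so it is light.
\end{proof}

\section{Subgraphs with prescribed degrees}\label{sec:factor}

Both theorems need to fix the unused variables so that each vertex $v$ receives the missing degree $t-\ell(v)$.
The following lemma says that for light loads, parity is the only obstacle.

\begin{lemma}[Completion Lemma]\label{lem:complete}
Let $\ell$ be light with $\sum_v\ell(v)$ odd, and let $F\subseteq E$ have maximum degree at most $2\gamma d$.
Then $G-F$ has a spanning subgraph in which every vertex $v$ has degree $t-\ell(v)$.
\end{lemma}

\begin{proof}
Let $f=t-\ell$, let $U=\{v:f(v)>0\}$, and let $G'=G[U]-F$ have edge set $E'$.
If $t=1$ then $f=1$ on $U$.
If $t\ge3$ then $U=V$ and $f\ge2t/3$.
By \eqref{eq:light}, in both cases each vertex of $U$ is incident to at most $3\gamma d$ edges of $E\setminus E'$.

\emph{A fractional solution.}
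For $uv\in E'$ put $x^0_{uv}=f(u)f(v)/(td)$.
By \eqref{eq:light} and the bound on $F$, the defect at $v\in U$ satisfies
\[
  r(v):=f(v)-\sum_{e\in E':\,e\ni v}x^0_e=\frac{f(v)}{td}\Big(td-\sum_{u:\,uv\in E\setminus F}f(u)\Big)\in[0,3\gamma t].
\]
To correct it we use the easy direction of Trevisan's inequality \cite{Tre}:
\begin{equation}\label{eq:l1}
  \sum_{uv\in E}|w_u+w_v|\ge\frac{\eps d}{2}\|w\|_1\qquad\text{for all }w\in\mathbb R^V .
\end{equation}
Indeed, for $w\in\{0,\pm1\}^V$ the left side is at least $\frac12\sum_{uv}(w_u+w_v)^2=\frac12w^{\top}(dI+A_G)w\ge\frac{\eps d}2\|w\|_1$.
For general $w$, both sides are the integrals over $s>0$ of their values at the vector $(\operatorname{sgn}(w_v)\mathbf 1_{|w_v|>s})_v$.

Applying \eqref{eq:l1} to $w\in\mathbb R^U$, extended by zero, gives
\[
  \frac{t}{10d}\sum_{uv\in E'}|w_u+w_v|\ge\frac{t}{10}\Big(\frac\eps2-3\gamma\Big)\|w\|_1\ge3\gamma t\|w\|_1\ge\langle r,w\rangle .
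\]
The left side is the support function of the compact convex set of all vectors $(\sum_{e\ni v}y_e)_{v\in U}$ with $y\in\mathbb R^{E'}$ and $|y_e|\le t/(10d)$.
So $r$ lies in this set.
For the corresponding $y$, the vector $x=x^0+y$ satisfies $\sum_{e\ni v}x_e=f(v)$ for all $v\in U$.
We have $x^0_e=1/d$ if $t=1$, and $4t/(9d)\le x^0_e\le t/d$ if $t\ge3$.
Therefore
\begin{equation}\label{eq:interior}
  \min\{x_e,1-x_e\}\ge0.9/d\qquad\text{for all }e\in E'.
\end{equation}

\emph{Cuts.}
Every $K\subseteq U$ with $2\le|K|\le n/2$ is left by at least $4d/3$ edges of $G'$.
If $|K|\ge4/\eps$, then Lemma~\ref{lem:mixing}(2) gives at least $(\eps/2-3\gamma)d|K|\ge4d/3$ such edges.
Otherwise there are at least $2(d-3\gamma d-4/\eps)\ge4d/3$.

\emph{Tutte's condition.}
Let $S,T\subseteq U$ be disjoint.
All edges below are those of $G'$, and $x(K,S)$ is the sum of $x_e$ over the edges between $K$ and $S$.
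Express $f(S)$ and $f(T)$ through $x$.
The edges between $S$ and $T$ cancel, and those inside $S$ or inside $T$ contribute non-negatively, so
\[
  f(S)-f(T)+\sum_{v\in T}\deg_{G'-S}(v)\ge\sum_K\Big(x(K,S)+\big(e(K,T)-x(K,T)\big)\Big),
\]
where $K$ runs over the components of $G'-S-T$.
Every term is non-negative.
If $2\le|K|\le n/2$, the term is at least $\frac{0.9}d\cdot\frac{4d}3>1$ by \eqref{eq:interior}.
If $K$ is a single vertex, the term is at least
\[
  \big|x(K,S)-\big(e(K,T)-x(K,T)\big)\big|=|f(K)-e(K,T)|,
\]
which is at least $1$ whenever $K$ is counted by $o(S,T)$.
At most one component has more than $n/2$ vertices.
Hence $\Delta(S,T)\ge-1$.
Since $f(U)=tn-\sum_v\ell(v)$ is even, so is $\Delta(S,T)$.
Thus $\Delta(S,T)\ge0$, and Lemma~\ref{lem:tutte} gives the subgraph.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the reduction from Tseitin formulas to perfect matchings of \cite{BGIP}, in the following form.
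For a graph $X$ of maximum degree at most $3$, let $X^\triangle$ be obtained by replacing each vertex $u$ with a triangle and attaching the edges at $u$ to distinct corners.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We proceed in four steps.
\begin{enumerate}
\item \emph{Embedding.}
Take $N_0=\Omega(tn/L)$ from Corollary~\ref{cor:embed} with $\mu=h_0/1200$.
Let $N\ge N_0/4$ be the largest even integer not exceeding $N_0/3$, and let $X_0$ be the cubic graph on $N$ vertices from Lemma~\ref{lem:cubic}.
Apart from at most $4\mu N$ failed edges, $X_0^\triangle$ has a light odd immersion in $G$.

\item \emph{Cleaning.}
Delete from $X_0$ its failed edges, and all edges at any vertex whose triangle has a failed edge.
This removes at most $12\mu N=h_0N/100$ edges.
Some component of the remaining graph has more than $N/2$ vertices.
Otherwise some union of components would have between $N/4$ and $N/2$ vertices, and at least $h_0N/4$ edges would have been deleted.
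If this component has even order, remove a leaf of one of its spanning trees.

We obtain a connected graph $X$ of odd order $N'\ge N/2$.
For $N'/4\le|S|\le N'/2$, and hence by complementation for $N'/4\le|S|\le3N'/4$, it satisfies
\[
  |\partial S|\ge h_0N/8-h_0N/100-3\ge h_0N/10 .
\]
So Lemma~\ref{lem:tseitin} applies to $X$ with $w=\lfloor h_0N/21\rfloor$.
No edge of $H=X^\triangle$ failed, so the immersion restricts to a light odd immersion of $H$.
Let $\Psi$ be its vertex map, $\ell$ its load and $F$ the set of edges it uses.

\item \emph{Restriction.}
The total load is odd, because $|V(H)|=3N'$ is odd.
Also $\deg_F(v)\le3\ell(v)\le2\gamma d$.
Lemma~\ref{lem:complete} gives a subgraph $G''$ of $G-F$ with degrees $t-\ell$.

Introduce a variable $p_g$ for each $g\in E(H)$, and define an affine restriction $\rho$ as follows.
The edges on the trail of $g$ are sent alternately to $p_g$ and $\bar p_g$, beginning and ending with $p_g$.
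The edges of $G''$ are sent to $1$, and all others to $0$.
Each passage of a trail through $v$ contributes $p_g+\bar p_g=1$ to the degree of $v$.
So, at Boolean points,
\begin{equation}\label{eq:restricted}
  q_v|_\rho=\sum_{a\in\Psi^{-1}(v)}\Big(\sum_{g\ni a}p_g-1\Big).
\end{equation}

\item \emph{Reduction from Tseitin.}
For a corner $a$, let $y_a$ be the variable of the edge of $X$ attached to $a$, or $0$ if there is none.
Substitute $p_g=y_e$ if $g$ comes from the edge $e$ of $X$, and $p_g=(1-y_a)(1-y_{a'})$ if $g=aa'$ is a triangle edge.
In both cases substitute $\bar p_g=1-p_g$.
These polynomials take only the values $0$ and $1$.
If $a,a',a''$ are the corners of the triangle of $u$, then
\[
  \sum_{g\ni a}p_g=y_a+(1-y_a)(2-y_{a'}-y_{a''}),
\]
which equals $1$ whenever the parity constraint at $u$ holds.
We have $|\Psi^{-1}(v)|\le t<N'/4$, so \eqref{eq:restricted} becomes a local polynomial.
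So do the Boolean axioms.
\end{enumerate}

The substitution in Step 4 at most doubles degrees.
By Lemma~\ref{lem:tseitin}, the system $\Card(G,\vt)|_\rho$ requires degree greater than $w/2=\Omega(N)$.
It has at most $5N$ variables, so by Lemma~\ref{lem:size} it requires size $e^{\Omega(N)}$.
Both bounds pass to $\Card(G,\vt)$, and $N=\Omega(tn/L)$.
\end{proof}

Corollary~\ref{cor:tight} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:upper}, since its hypothesis gives $L\le1/\delta$ and $d\ge n^\delta$.

For the degree bound we only used that each vertex axiom vanishes whenever exactly $t$ edges at that vertex are chosen.
So the degree bound also holds for the CNF encoding of the constraints.
This matters in positive characteristic, where the linear equations by themselves may be satisfiable.

\section{Proof of Theorem \ref{thm:nolog}}\label{sec:nolog}

In this section $t$ is sufficiently large in terms of $\eps$.
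Fix an even integer $M$ with $\gamma t/2\le M\le\gamma t$, and let $Z$ be the group of complex $M$-th roots of unity.
For $z\in Z^V$ put
\[
  \mu(z)=\frac1n\sum_{v\in V}\operatorname{Re}z_v .
\]
Products of vectors are taken coordinatewise.
For unit complex numbers, $1-\operatorname{Re}(aa')\le2(1-\operatorname{Re}a)+2(1-\operatorname{Re}a')$.
Consequently,
\begin{equation}\label{eq:product}
  \mu(z),\mu(z')\ge0.95\quad\text{implies}\quad\mu(zz')>0 .
\end{equation}
We first choose the set $F$ of edges whose variables will stay free.

\begin{lemma}[Rigid Subgraph]\label{lem:rigid}
There is $F\subseteq E$ with maximum degree less than $M$ and with $m\ge Mn/20$ edges, such that for all $z\in Z^V$
\[
  \operatorname{Re}\sum_{uv\in F}z_uz_v\ge(1-4\gamma)m\quad\text{implies}\quad|\mu(z)|\ge0.95 .
\]
\end{lemma}
\begin{proof}
Keep each edge independently with probability $p=M/(8d)$, and let $W=p|E|=Mn/16$.
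By Lemma~\ref{lem:box}, the kept set $F_0$ satisfies $\|\mathbf 1_{F_0}-p\mathbf 1_E\|_\square\le\gamma W$ with probability more than $1/2$.
Let $F$ be $F_0$ without the edges at vertices of $F_0$-degree at least $M$.
By Chernoff's bound, a kept edge is removed with probability at most $2^{2-M}$.
So with probability more than $1/2$, at most $\gamma W$ edges are removed.
Fix an outcome with both properties.
Then $\|\mathbf 1_F-p\mathbf 1_E\|_\square\le2\gamma W$, and in particular $m\ge(1-2\gamma)W\ge Mn/20$.

If $z$ satisfies the hypothesis, then $p\operatorname{Re}\sum_{uv\in E}z_uz_v\ge(1-8\gamma)W$.
Write $z=a+ia'$ with $a,a'$ real, so that $\|a\|_2^2+\|a'\|_2^2=n$ and $a$ has average $\mu(z)$.
The spectral assumption gives
\[
  (1-8\gamma)dn\le a^\top A_Ga-a'^\top A_Ga'\le(1-\eps)dn+\eps dn\,\mu(z)^2 .
\]
Hence $\mu(z)^2\ge1-8\gamma/\eps=0.92$.
\end{proof}

Fix this $F$.
For $f\colon\{0,1\}^F\to\mathbb C$ and $\omega\in Z^F$ define
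\[
  \hat f(\omega)=2^{-m/2}\sum_{x\in\{0,1\}^F}f(x)\prod_{e\in F}\omega_e^{x_e}.
\]
We use the inner products and norms given by the uniform probability measures on $\{0,1\}^F$ and on $Z^F$.
By orthogonality of characters, $f\mapsto\hat f$ is an isometry.
The group $Z^V$ acts on $Z^F$ by $(z\omega)_{uv}=z_uz_v\omega_{uv}$.
Put $\deg_x(v)=\sum_{e\in F,\,e\ni v}x_e$ and $\chi_z(x)=\prod_vz_v^{\deg_x(v)}$.
Then $\widehat{f\chi_z}(\omega)=\hat f(z\omega)$, so
\begin{equation}\label{eq:parseval}
  \E_x\big[f\,\overline g\,\chi_z\big]=\E_\omega\big[\hat f(z\omega)\,\overline{\hat g(\omega)}\big].
\end{equation}
Call $\omega$ \emph{typical} if $\|\omega-\frac12\mathbf 1_F\|_\square\le\gamma m$, and let $\cT$ be the set of typical points.

\begin{lemma}[Typical Points]\label{lem:typical}
There is a constant $\delta>0$ such that, with $\zeta=e^{-\gamma^2m/2000}$, the following hold.
\begin{enumerate}
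\item If $f$ has degree at most $\delta m$, then $\|\hat f-\hat f\mathbf 1_{\cT}\|\le\zeta\|f\|$.
\item If $\omega$ and $z\omega$ are both typical, then $|\mu(z)|\ge0.95$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi_S(x)=(-1)^{\sum_{e\in S}x_e}$, where $|S|\le\delta m\le\gamma m/2$.
Then
\[
  |\hat\psi_S(\omega)|^2=\prod_{e\notin S}(1+\operatorname{Re}\omega_e)\prod_{e\in S}(1-\operatorname{Re}\omega_e)
\]
is a probability density.
Under it the $\omega_e$ are independent, with mean $\frac12$ for $e\notin S$ and $-\frac12$ for $e\in S$.
The vector of means is within $|S|\le\gamma m/2$ of $\frac12\mathbf 1_F$ in $\|\cdot\|_\square$.
By Lemma~\ref{lem:box} with $\eta=\gamma/2$ and $W=m$, the point $\omega$ is not typical with probability at most $e^{-\gamma^2m/800}$.
Expand $f$ in the orthonormal functions $\psi_S$.
The triangle and Cauchy--Schwarz inequalities give
\[
  \|\hat f-\hat f\mathbf 1_{\cT}\|\le\Big(\sum_{j\le\delta m}\binom mj\Big)^{1/2}e^{-\gamma^2m/1600}\|f\|,
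\]
which is at most $\zeta\|f\|$ if $\delta$ is small.

For the second part, the sum $\sum_{uv\in F}z_uz_v\omega_{uv}$ is within $\gamma m$ of $m/2$ because $z\omega$ is typical.
It is within $\gamma m$ of $\frac12\sum_{uv\in F}z_uz_v$ because $\omega$ is typical.
So Lemma~\ref{lem:rigid} applies.
\end{proof}

By the first part, if $f$ and $g$ have degree at most $\delta m$, then replacing $\hat f,\hat g$ by $\hat f\mathbf 1_{\cT},\hat g\mathbf 1_{\cT}$ changes the right side of \eqref{eq:parseval} by at most $2\zeta\|f\|\|g\|$.
We refer to this as \emph{truncating}.

Let $\Omega_+=\{z\in Z^V:\mu(z)>0\}$.
For $\ell\in\{0,\dots,M-1\}^V$ write $z^\ell=\prod_vz_v^{\ell(v)}$, and define
\[
  \Lambda_\ell(f)=\sum_{z\in\Omega_+}z^{-\ell}\,\E_x[f\chi_z].
\]
This is real for real $f$, since $\Omega_+$ is closed under complex conjugation.
The same sum over all of $Z^V$ would be proportional to the sum of $f$ over the subgraphs with degrees $\ell$, and so would vanish when $\sum_v\ell(v)$ is odd.

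\begin{lemma}[Approximate Pseudo-Expectation]\label{lem:pseudo}
There is $\ell\in\{0,\dots,M-1\}^V$ with odd sum such that $\Lambda=\Lambda_\ell$ has the following properties, for all real $s,g$ of degree at most $\delta m$ and all $v\in V$.
\begin{enumerate}
\item $\Lambda(1)\ge1$.
\item $\Lambda(s^2)\ge-2\zeta M^n\|s\|^2$.
\item $\big|\Lambda\big(g\cdot(\deg_x(v)-\ell(v))\big)\big|\le2\zeta M^{n+2}\|g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.}
Since $M$ is even, the average of $z^{-\ell}$ over all $\ell$ with odd sum is $1$ if $z=\mathbf 1$, is $-1$ if $z=-\mathbf 1$, and is $0$ otherwise.
Of these two points only $\mathbf 1$ lies in $\Omega_+$.
So the average of $\Lambda_\ell(1)$ is $1$, and we fix an $\ell$ with odd sum and $\Lambda_\ell(1)\ge1$.

\emph{Part 2.}
For typical $\omega$ let $\Theta(\omega)=\{z\in\Omega_+:z\omega\in\cT\}$ and $\theta(\omega)=|\Theta(\omega)|\ge1$.
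Define an operator $P$ on functions supported on $\cT$ by
\[
  Ph(\omega)=\sum_{z\in\Theta(\omega)}z^{-\ell}h(z\omega)\qquad(\omega\in\cT).
\]
Let $h=\hat s\mathbf 1_{\cT}$.
Applying \eqref{eq:parseval} and truncating for each $z$, we see that $\Lambda(s^2)$ is within $2\zeta M^n\|s\|^2$ of $\langle Ph,h\rangle$.
It remains to show that $P$ is positive semidefinite.

If $z\in\Theta(\omega)$ then $z^{-1}\in\Theta(z\omega)$, so $P$ is self-adjoint.
If also $z'\in\Theta(z\omega)$, then $\mu(z),\mu(z')\ge0.95$ by Lemma~\ref{lem:typical}(2), and so $zz'\in\Theta(\omega)$ by \eqref{eq:product}.
Applying this to $z^{-1}$ as well, we get $\Theta(z\omega)=z^{-1}\Theta(\omega)$.
It follows that
\[
  \theta(z\omega)=\theta(\omega)\qquad\text{and}\qquad Ph(z\omega)=z^{\ell}Ph(\omega)\qquad\text{for all }z\in\Theta(\omega).
\]
Therefore $P(Ph/\theta)=Ph$, and
\[
  \langle Ph,h\rangle=\langle P(Ph/\theta),h\rangle=\langle Ph/\theta,Ph\rangle\ge0 .
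\]

\emph{Part 3.}
The function $j\mapsto j-\ell(v)$ on $\{0,\dots,M-1\}$ is bounded by $M$ and vanishes at $\ell(v)$.
By Fourier expansion it equals $\sum_{a\in Z}c_a(a^{j-\ell(v)}-1)$ for some $|c_a|\le M$.
Since $\deg_x(v)<M$, it suffices to show that for each $a\in Z$
\[
  \big|\Lambda\big(g\,a^{\deg_x(v)-\ell(v)}\big)-\Lambda(g)\big|\le2\zeta M^n\|g\| .
\]
The first term is the sum defining $\Lambda(g)$, taken over the set $\Omega'$ obtained from $\Omega_+$ by multiplying the $v$-th coordinate by $a$.
Every $z\in\Omega_+\triangle\Omega'$ has $|\mu(z)|\le2/n$.
For such $z$, Lemma~\ref{lem:typical}(2) shows that $\omega$ and $z\omega$ are never both typical.
So the right side of \eqref{eq:parseval} for the pair $g,1$ vanishes after truncating, and $|\E_x[g\chi_z]|\le2\zeta\|g\|$.
There are at most $M^n$ such $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nolog}]
Take an SoS refutation of $\Card(G,\vt)$ of degree at most $\delta m$.
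Suppose that the multipliers $g_v$ of the axioms $q_v$ are bounded by $K$ in absolute value at all Boolean points.

Let $\ell$ be as in Lemma~\ref{lem:pseudo}.
Both $\ell$ and the degrees of $F$ are less than $M\le\gamma t$, so $\ell$ is light and Lemma~\ref{lem:complete} applies.
Fix the variables outside $F$ according to the subgraph it provides.
The refutation becomes the identity
\[
  -1=\sum_js_j^2+\sum_vg_v\cdot(\deg_x(v)-\ell(v))\qquad\text{on }\{0,1\}^F .
\]
Averaging over $x$ shows that $\sum_j\|s_j\|^2\le nMK$.
Applying $\Lambda$ and Lemma~\ref{lem:pseudo} then gives
\[
  -1\ge\Lambda(-1)\ge-2\zeta M^n\cdot nMK-n\cdot2\zeta M^{n+2}K\ge-4nM^{n+2}\zeta K .
\]
Since $m\ge Mn/20$ and $M$ is large,
\[
  \log K\ge\frac{\gamma^2m}{2000}-(n+2)\log M-\log(4n)\ge\frac{\gamma^2m}{4000}.
\]
As $m\ge\gamma tn/40$, the theorem follows.
\end{proof}

\section{Related Work And Concluding Remarks}\label{sec:end}

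Embedding a hard instance into an expander was introduced to proof complexity by Pitassi, Rossman, Servedio and Tan \cite{PRST}, and was adapted to matchings in \cite{AR}.
The proof in \cite{BiN} rests on an embedding theorem of Dragani\'c, Krivelevich and Nenadov \cite{DKN}.
The paper \cite{DKN} also finds $\Omega(n\log d/\log n)$ vertex-disjoint paths between prescribed pairs when $\lambda\le d^{1-\Omega(1)}$.
For $t=1$ and such graphs, the factor $\log(d/\lambda)$ in Theorem~\ref{thm:main} is thus in line with known routing results.
The main new points are the factor $\tau$, the arbitrary spectral gap, and Theorem~\ref{thm:nolog}.
Shekhovtsov, Sokolov and Zakharov \cite{SSZ} recently extended the method of \cite{DKN} to prove resolution lower bounds for formulas about long cycles in expanders.
For perfect matchings in complete graphs, Corollary~\ref{cor:tight} recovers the linear bounds of \cite{BGIP,Gri}.

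The Fourier expression in Section~\ref{sec:nolog}, with its two dominant regions, is familiar from the enumeration of graphs by degree sequence \cite{MW}.
What we need beyond it is that a single region is almost non-negative on squares of linear degree.
Restricting coefficients is in general a real limitation on SoS \cite{RW,Hak}, so Theorem~\ref{thm:nolog} does not by itself give a degree lower bound.

We conjecture that under the hypotheses of Theorem~\ref{thm:main}, the SoS degree is always $\Theta(\tau n)$.
Corollary~\ref{cor:tight} proves this when $d/\lambda\ge n^{\Omega(1)}$.
The reduction of Section~\ref{sec:main} cannot prove it in general.
Each triangle of $X^\triangle$ becomes a closed odd trail and the total load is at most $\tau n$, so $|V(X)|\le\tau n/g$ if $G$ has girth $g$.
Two problems remain.
One is to remove the exponentially small errors in Lemma~\ref{lem:pseudo}, which would settle the conjecture for all large $\tau$.
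The other is to find any analogue of that lemma for $t=1$.

\begin{thebibliography}{99}\small
\bibitem{ABRW} M.~Alekhnovich, E.~Ben-Sasson, A.~Razborov and A.~Wigderson. Space complexity in propositional calculus. \emph{SIAM J. Comput.} 31, 2002.
\bibitem{AC} N.~Alon and F.~R.~K. Chung. Explicit construction of linear sized tolerant networks. \emph{Discrete Math.} 72, 1988.
\bibitem{AH} A.~Atserias and T.~Hakoniemi. Size-degree trade-offs for Sums-of-Squares and Positivstellensatz proofs. In \emph{CCC}, 2019.
\bibitem{AR} P.~Austrin and K.~Risse. Perfect matching in random graphs is as hard as Tseitin. \emph{TheoretiCS} 1, 2022.
\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B} 102, 2012.
\bibitem{BiN} A.~Biswas and R.~Nenadov. Refuting perfect matchings in spectral expanders is hard. arXiv:2506.07700 and ECCC TR25-218, 2025.
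\bibitem{Bol} B.~Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9, 1988.
\bibitem{BGIP} S.~Buss, D.~Grigoriev, R.~Impagliazzo and T.~Pitassi. Linear gaps between degrees for the polynomial calculus modulo distinct primes. \emph{J. Comput. System Sci.} 62, 2001.
\bibitem{BN} S.~Buss and J.~Nordstr\"om. Proof complexity and SAT solving. In \emph{Handbook of Satisfiability}, 2nd edition, 2021.
\bibitem{CR} S.~Cook and R.~Reckhow. The relative efficiency of propositional proof systems. \emph{J. Symbolic Logic} 44, 1979.
\bibitem{DKN} N.~Dragani\'c, M.~Krivelevich and R.~Nenadov. Rolling backwards can move you forward: on embedding problems in sparse expanders. \emph{Trans. Amer. Math. Soc.} 375, 2022.
\bibitem{DP} D.~Dubhashi and A.~Panconesi. \emph{Concentration of Measure for the Analysis of Randomized Algorithms}. Cambridge University Press, 2009.
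\bibitem{Gri} D.~Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. \emph{Theoret. Comput. Sci.} 259, 2001.
\bibitem{Hak} T.~Hakoniemi. Monomial-size vs.\ bit-complexity in Sums-of-Squares and Polynomial Calculus. arXiv:2105.07525, 2021.
\bibitem{IPS} R.~Impagliazzo, P.~Pudl\'ak and J.~Sgall. Lower bounds for the polynomial calculus and the Gr\"obner basis algorithm. \emph{Comput. Complexity} 8, 1999.
\bibitem{MW} B.~McKay and N.~Wormald. Asymptotic enumeration by degree sequence of graphs of high degree. \emph{European J. Combin.} 11, 1990.
\bibitem{Mon} R.~Montgomery. Embedding bounded degree spanning trees in random graphs. arXiv:1405.6559, 2014.
\bibitem{PRST} T.~Pitassi, B.~Rossman, R.~Servedio and L.-Y. Tan. Poly-logarithmic Frege depth lower bounds via an expander switching lemma. In \emph{STOC}, 2016.
\bibitem{RW} P.~Raghavendra and B.~Weitz. On the bit complexity of sum-of-squares proofs. In \emph{ICALP}, 2017.
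\bibitem{Sch} G.~Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. In \emph{FOCS}, 2008.
\bibitem{SSZ} A.~Shekhovtsov, D.~Sokolov and G.~Zakharov. Resolution proofs of Hamiltonian-type problems in expanders. arXiv:2612.05091, 2026.
\bibitem{TY} K.~Tikhomirov and P.~Youssef. The spectral gap of dense random regular graphs. \emph{Ann. Probab.} 47, 2019.
\bibitem{Tre} L.~Trevisan. Max cut and the smallest eigenvalue. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{Tut} W.~T. Tutte. The factors of graphs. \emph{Canad. J. Math.} 4, 1952.
\end{thebibliography}

\end{document}
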